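\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{Small sets of points with equal X-rays: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $m\geq d\geq 2$, let $\psi_{\mathbb{Z}^d}(m)$ be the least common size of two different finite subsets of $\mathbb{Z}^d$ whose X-rays agree in some $m$ pairwise non-parallel directions spanning $\mathbb{R}^d$. Alpers and Larman proved that $\psi_{\mathbb{Z}^d}(m)=O(m^{d+1+\varepsilon})$ for every $\varepsilon>0$. We prove this, in the slightly sharper form $O(m^{d+1}\log^d m)$, by one direct count in an elongated box. The directions are explicit, all dimensions are treated at once, and the argument needs no auxiliary lemma, no number theory, and no estimate of a binomial coefficient.
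\end{abstract}

\section{Introduction}
How many points can be recovered from $m$ X-rays is one of the oldest questions of discrete tomography. R\'enyi~\cite{renyi} and Heppes~\cite{heppes} showed that any $m$ directions determine every set of fewer than $m$ points. Generic directions in the plane determine sets of superpolynomial size, by a theorem of Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y, and \v{S}kovro\v{n}~\cite{matousek}. This note concerns the opposite extreme: directions that admit small \emph{switching components}, i.e., small pairs of different sets with equal X-rays.

Let $\mathbb{K}\in\{\mathbb{R},\mathbb{Z}\}$ and $m\geq d\geq2$. The \emph{X-ray} of a finite set $F\subseteq\mathbb{K}^d$ in direction $s\neq0$ is the function $\ell\mapsto|F\cap\ell|$ on the lines parallel to~$s$. Its values add up to $|F|$, so two sets that share an X-ray have the same size. Following~\cite{alperslarman}, we write $\psi_{\mathbb{K}^d}(m)$ for the least value of $|F|$ over all pairs of different finite sets $F,F'\subseteq\mathbb{K}^d$ that have equal X-rays in some $m$ pairwise linearly independent directions spanning~$\mathbb{R}^d$.

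Coloring the vertices of a regular $2m$-gon alternately shows that R\'enyi's bound is attained in the real plane, so $\psi_{\mathbb{R}^2}(m)=m$. In the lattice, the classical doubling construction, usually attributed to Lorentz~\cite{lorentz}, gives $\psi_{\mathbb{Z}^d}(m)\leq2^{m-1}$; see \cite{alpersgritzmann,ghiglione} for further constructions. The first polynomial bound is the theorem of Alpers and Larman \cite[Thm.~3.3]{alperslarman} that
\begin{equation}\label{eq:AL}
\psi_{\mathbb{Z}^d}(m)=O(m^{d+1+\varepsilon})\qquad\textnormal{for every }d\geq2\textnormal{ and }\varepsilon>0.
\end{equation}
Recently, Alpers~\cite{alpers26} proved the lower bound $m^2/9-O(m\log m)$. He also observed \cite[Rem.~6.2]{alpers26} that doubling, applied to the planar case of~\eqref{eq:AL}, lowers the exponent to $3+\varepsilon$ in every dimension. That deduction takes the planar case from~\cite{alperslarman}, and we know of no other proof of it.

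The proof in~\cite{alperslarman} applies the pigeonhole principle to subsets of a cube. It requires $m$ short, pairwise non-parallel lattice vectors, and obtains them from the theorem that relatively prime $d$-tuples have density $1/\zeta(d)$. Two lemmas select these vectors and count the corresponding lines. The X-rays of the subsets that fill half of the cube are then counted by means of weak compositions and a chain of binomial estimates.

In Thm.~\ref{thm:main} we give a shorter proof of~\eqref{eq:AL}. The idea of comparing the number of subsets with the number of X-rays is that of Alpers and Larman. What we change is the shape of the grid. Once one side is $m$ times as long as the others, the directions need not be short, and the slopes $-1,\dots,-m$ will do. This removes the arithmetic. (Integer slopes on rectangular grids are familiar from work on the Mojette transform~\cite{mojette}.) We also count all subsets and bound each line sum separately, which removes the compositions and the binomial estimates. Sect.~\ref{sect:remarks} collects some remarks and consequences; the proof of~\eqref{eq:AL} does not depend on them.

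We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_d$ for the standard basis of $\mathbb{R}^d$. Logarithms are to base~$2$. Asymptotic statements refer to $m\to\infty$ with $d$ and $\varepsilon$ fixed.

\section{The upper bound}\label{sect:upper}
The planar case shows the whole argument. The rectangle $[n]\times[mn]$ has $2^{mn^2}$ subsets. Their X-rays in the directions $(1,-j)$, $j\in[m]$, involve only the $2m^2n$ lines $j\xi_1+\xi_2=c$ with $j\in[m]$ and $c\in[2mn]$, and each of these lines contains at most $n$ points of the rectangle. So two subsets have the same X-rays as soon as $(n+1)^{2m}<2^n$. In higher dimensions we add further sides of length~$n$.

\begin{thm}\label{thm:main}
Let $d\geq2$. For all sufficiently large $m$,
\[
\psi_{\mathbb{Z}^d}(m)\leq m\,\lceil4m\log m\rceil^{d}.
\]
In particular, $\psi_{\mathbb{Z}^d}(m)=O(m^{d+1+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}
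\begin{proof}
Put $n=\lceil4m\log m\rceil$, and let $m\geq d$ be so large that $n+1<m^2$. Then
\begin{equation}\label{eq:n}
(n+1)^{2m}<m^{4m}\leq2^n.
\end{equation}
Consider the box $B=[n]^{d-1}\times[mn]$ and the directions
\[
s_j=e_{\min\{j,\,d-1\}}-je_d,\qquad j\in[m].
\]
No two of these vectors are parallel, because they are different and the first $d-1$ coordinates of each add up to~$1$. They span $\mathbb{R}^d$, because $e_d=s_{d-1}-s_d$ and $e_j=s_j+je_d$ for $j<d$.

Fix one of them, say $s_j=e_i-je_d$. The line parallel to $s_j$ through $x=(\xi_1,\dots,\xi_d)\in B$ contains the point $x-\xi_is_j$. The $i$th coordinate of this point is $0$, its last coordinate is $\xi_d+j\xi_i\in[2mn]$, and its other $d-2$ coordinates lie in~$[n]$. Hence at most $2mn^{d-1}$ lines parallel to $s_j$ meet~$B$. Each of them contains at most $n$ points of $B$, since its points have different $i$th coordinates.

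The $m$ X-rays of a subset of $B$ are therefore given by one number from $\{0,\dots,n\}$ for each of at most $2m^2n^{d-1}$ fixed lines. By~\eqref{eq:n}, the number of possibilities is at most
\[
(n+1)^{2m\cdot mn^{d-1}}<2^{n\cdot mn^{d-1}}=2^{|B|}.
\]
Thus two different subsets of $B$ have equal X-rays in the directions $s_1,\dots,s_m$. Their common size is at most $|B|=mn^d$.
\end{proof}

\section{Remarks and consequences}\label{sect:remarks}
Since $\mathbb{Z}^d\subseteq\mathbb{R}^d$, Thm.~\ref{thm:main} also holds for $\psi_{\mathbb{R}^d}$. For $d>2$, both bounds can be improved by doubling a planar example, as is done for the lattice in \cite[Rem.~6.2]{alpers26}. We recall that argument.

\begin{cor}\label{cor:doubling}
For every $d\geq2$ we have $\psi_{\mathbb{Z}^d}(m)=O(m^3\log^2m)$ and $\psi_{\mathbb{R}^d}(m)=O(m)$.
\end{cor}
\begin{proof}
Let $m\geq d\geq3$, and let $F\neq F'$ be finite subsets of $\mathbb{K}^{d-1}$ with equal X-rays in pairwise linearly independent directions $s_1,\dots,s_{m-1}$ spanning $\mathbb{R}^{d-1}$. The sets
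\[
(F\times\{0\})\cup(F'\times\{1\})\qquad\textnormal{and}\qquad(F'\times\{0\})\cup(F\times\{1\})
\]
are different and have $2|F|$ points each. Their X-rays in the directions $(s_j,0)$ agree layer by layer. Their X-rays in direction $e_d$ agree because each set arises from the other by exchanging the layers. Hence $\psi_{\mathbb{K}^d}(m)\leq2\psi_{\mathbb{K}^{d-1}}(m-1)$, and by induction $\psi_{\mathbb{K}^d}(m)\leq2^{d-2}\psi_{\mathbb{K}^2}(m-d+2)$ for all $m\geq d\geq2$. Now use Thm.~\ref{thm:main} for $\mathbb{Z}^2$ and the regular polygon for~$\mathbb{R}^2$.
\end{proof}

The order of growth of $\psi_{\mathbb{Z}^d}(m)$ thus lies between $m^2$, by~\cite{alpers26}, and $m^3\log^2m$. Logarithmic factors in place of $m^\varepsilon$ could also be extracted from the proof in~\cite{alperslarman} by adjusting its parameters; the gain here lies in the simplicity of the argument.

As in~\cite{alperslarman}, the planar bound applies to the two-dimensional Prouhet-Tarry-Escott problem. By \cite[Thm.~8]{alperstijdeman}, finite sets $F,F'\subseteq\mathbb{Z}^2$ with equal X-rays in $k+1$ pairwise non-parallel directions satisfy
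\[
\sum_{(\xi,\eta)\in F}\xi^a\eta^b=\sum_{(\xi,\eta)\in F'}\xi^a\eta^b
\]
for all integers $a,b\geq0$ with $a+b\leq k$. Thm.~\ref{thm:main} therefore provides solutions $F\neq F'$ of size $O(k^3\log^2k)$ that come from switching components. Without the condition on X-rays, multisets of size $O(k^2)$ suffice, by a classical use of the pigeonhole principle~\cite{wright}.

\begin{rema}
The elongation of the box is what permits the simple choice of directions. In a square $[N]^2$ with $N\geq m$, the directions $(1,-j)$, $j\in[m]$, produce on the order of $m^2N$ lines. Our count can only succeed if there are more points than lines, so the square would need on the order of $m^4$ points at least.
\end{rema}

\begin{rema}
The definition of $\psi_{\mathbb{Z}^d}$ allows many of the directions to be coplanar, and ours are. The same count gives a polynomial bound even if every $d$ of the directions are required to be linearly independent. By Bertrand's postulate there is a prime $p$ with $m\leq p\leq2m$. For $j\in[m]$, let $s_j$ be the integer vector congruent to $(1,j,\dots,j^{d-1})$ modulo $p$ whose first coordinate is $1$ and whose other coordinates lie in $(-p,0]$. Modulo $p$, the determinant of any $d$ of these vectors is a nonzero Vandermonde determinant. Every line parallel to $s_j$ that meets $B=[n]\times[pn]^{d-1}$ also meets $\{0\}\times[2pn]^{d-1}$, and it contains at most $n$ points of~$B$. So the $2^{n(pn)^{d-1}}$ subsets of $B$ have at most $(n+1)^{m(2pn)^{d-1}}$ different $m$-tuples of X-rays. For $n=\lceil2^dm\log m\rceil$ and large $m$ we have $(n+1)^{2^{d-1}m}<2^n$, and we obtain a switching component of size $O(m^{2d-1}\log^dm)$.
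\end{rema}

\begin{thebibliography}{99}

\bibitem{alpers26}
A.~Alpers, A quadratic lower bound for lattice sets not determined by their X-rays, preprint (2026), arXiv:2612.15212.

\bibitem{alpersgritzmann}
A.~Alpers and P.~Gritzmann, On the reconstruction of static and dynamic discrete structures, in: \emph{The Radon Transform: The First 100 Years and Beyond} (R.~Ramlau and O.~Scherzer, eds.), De Gruyter, 2019; arXiv:1809.06141.

\bibitem{alperslarman}
A.~Alpers and D.~G.~Larman, The smallest sets of points not determined by their X-rays, \emph{Bull. London Math. Soc.} 47 (2015), 171--176; arXiv:1406.0781.

\bibitem{alperstijdeman}
A.~Alpers and R.~Tijdeman, The two-dimensional Prouhet-Tarry-Escott problem, \emph{J. Number Theory} 123 (2007), 403--412.

\bibitem{ghiglione}
V.~Ghiglione, \emph{Switching Components in Discrete Tomography: Characterization, Constructions, and Number-Theoretical Aspects}, PhD thesis, Technische Universit\"at M\"unchen, 2019.

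\bibitem{mojette}
J.-P.~Gu\'edon and N.~Normand, The Mojette transform: the first ten years, in: \emph{Discrete Geometry for Computer Imagery}, Lecture Notes in Comput. Sci. 3429, Springer, 2005, 79--91.

\bibitem{heppes}
A.~Heppes, On the determination of probability distributions of more dimensions by their projections, \emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 403--410.

\bibitem{lorentz}
G.~G.~Lorentz, A problem of plane measure, \emph{Amer. J. Math.} 71 (1949), 417--426.

\bibitem{matousek}
J.~Matou\v{s}ek, A.~P\v{r}\'{\i}v\v{e}tiv\'y, and P.~\v{S}kovro\v{n}, How many points can be reconstructed from $k$ projections?, \emph{SIAM J. Discrete Math.} 22 (2008), 1605--1623.

\bibitem{renyi}
A.~R\'enyi, On projections of probability distributions, \emph{Acta Math. Acad. Sci. Hungar.} 3 (1952), 131--142.

\bibitem{wright}
E.~M.~Wright, On Tarry's problem (I), \emph{Quart. J. Math.} 6 (1935), 261--267.

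\end{thebibliography}

\end{document}
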